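\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title[Positive curvature on homotopy 13-spheres]{A short proof of positive sectional curvature on homotopy 13-spheres}
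\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chen, Deng and Ni that all homotopy $13$-spheres carry metrics of positive sectional curvature. The exotic sphere is the $S^3$-quotient of a thin sphere bundle, which we realise as a level set in a vector bundle over a long convex hypersurface. The metric is smooth from the outset, so no gluing theorem is needed, and its curvature is estimated from the Gauss equation without computing the curvature tensor of the bundle. The smooth structure is identified by a single framed bordism to the Lie group $\Sp(1)\times\Sp(2)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We reprove the theorem of Chen, Deng and Ni \cite{CDN} that positive sectional curvature exists on every smooth homotopy $13$-sphere. Both halves of the argument are simplified: the metric comes from one level set, and exoticity from one framed bordism.

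He, Liu and Yau \cite{HLY} obtained positive curvature on all homotopy $7$-spheres by gluing two positively curved disks. Their method was extended to the quotients of Speran\c{c}a's $S^3$--$S^3$ bundles \cite{Sp} by Galaz-Garc\'{\i}a \cite{GG,GG2} and by Deng, Hu and Zhang \cite{DHZ}, and it was applied to dimension $13$ in \cite{CDN}. Liu, Liu and Yau \cite{LLY} have since obtained strongly positive curvature in this dimension, again by gluing two disks. We consider only sectional curvature.

Since $\Theta_{13}\cong\Z/3$ \cite{KM}, one exotic example is enough. The first theorem provides the metric.

\begin{thmA}
There is a Euclidean vector bundle $E\to S^{13}$ of rank four, with an action of $S^3$ by bundle isometries that is free on the unit sphere bundle $S(E)$, such that
\[
\Sigma^{13}=S(E)/S^3
\]
is a homotopy sphere carrying a smooth metric of strictly positive sectional curvature.
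\end{thmA}

The second determines the smooth structure of the example we construct.

\begin{thmB}
With a suitable stable framing, $\Sigma^{13}$ is framed bordant to $\Sp(1)\times\Sp(2)$ with its left-invariant framing. It therefore represents $\pm\alpha_1\beta_1\in\pi_{13}^s$ and is not diffeomorphic to $S^{13}$.
\end{thmB}

\begin{corC}
Any closed smooth manifold homotopy equivalent to $S^{13}$ carries a smooth Riemannian metric of strictly positive sectional curvature.
\end{corC}

\begin{proof}
By Theorem~B, the elements of $\Theta_{13}$ are $0$ and $\pm[\Sigma^{13}]$. Forgetting orientations, the manifold is thus diffeomorphic to $S^{13}$ or to $\Sigma^{13}$. Use the round metric or Theorem~A.
\end{proof}

\subsection*{The model and its smooth structure}
Let $K=\Sp(1)\times\Sp(2)$. A subgroup $S^3\subset\Sp(2)$ acts on $K$ by translation and on the Lie algebra $V$ of $K$ by the adjoint representation. We cut $K$ into two invariant halves and embed one of them equivariantly in $V\cup\{\infty\}=S^{13}$. Replacing it there by the other half gives $\Sigma^{13}$. The left-invariant framing of $K$ and the constant framing of $V$ obey the same transformation law. This lets us match them, and the replacement becomes a framed bordism.

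The resulting attaching map is a reentrance in the sense of Dur\'an and Rigas \cite{DR}, and $S(E)$ is a bundle of the type introduced by Speran\c{c}a \cite{Sp} after Gromoll and Meyer \cite{GM}. The representation $V$ is the one used in \cite{CDN}. There the smooth structure is found from a Hopf construction, plumbing pairings, Schultz's composition formula, normal invariants and Speran\c{c}a's identification of an exotic $10$-sphere. We replace this chain by the classical fact that $\Sp(2)$ represents $\beta_1$. A relation between framed Lie groups and plumbing already appears in the work of Smith \cite{Sm}.

\subsection*{The metric and its relation to earlier work}
The mechanism that produces positivity is due to \cite{HLY}. The fibres are made very small. Where the connection is curved, their radius is made sufficiently concave. Where it is flat, one uses that a vector orthogonal to the orbits is controlled by its base component. In \cite{HLY,CDN,LLY} this is implemented by computing the curvature tensor of a warped connection metric on one disk, designing a doubly warped metric on another, matching boundary data, and smoothing the seam as in \cite{RW}.

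We use instead the two equations
\[
|v|^2=1-e^{-z}-\delta h(z),\qquad |w|^2=\eps^2-A\eps^4z .
\]
The first defines a convex hypersurface $B\cong S^{13}$ in $V\times\R$, where $h$ is a fixed convex function. The second defines a hypersurface in the bundle $E\to B$. The ambient metric on $E$ does not depend on $\eps$, so symmetry and compactness give all the curvature bounds we need for it. On the flat part, the curvature of $B$ and the Hessian of $z$ are expressed by the same quadratic form, and positivity reduces to one inequality between $A$ and $\delta$. Treating a small sphere bundle as a hypersurface around the zero section is a familiar device in nonnegative curvature; see Guijarro and Walschap \cite{GW} and Tapp \cite{Ta}.

The argument works for every representation of $S^3$. It therefore also reproves the general theorem on star spheres, \cite[Theorem~2.2]{GG2}, which comes from \cite{DHZ,GG}. No result of the 2026 preprints cited above is used in our proofs.

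The classical inputs are listed in Section~\ref{sec:prelim}. The bundle is built in Section~\ref{sec:construction}. Theorem~B is proved in Section~\ref{sec:topology} and Theorem~A in Section~\ref{sec:geometry}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=S^3\subset\HH$ is the group of unit quaternions.

\subsection{Homotopy spheres and framed Lie groups}
We identify the stable stem $\pi_n^s$ with the bordism group of stably framed $n$-manifolds. Composition then corresponds, up to sign, to the Cartesian product. We use three published facts.
\begin{enumerate}
\item The group $\Theta_{13}$ of oriented homotopy $13$-spheres up to oriented diffeomorphism is $\Z/3$, and inversion is reversal of orientation \cite{KM}. Also $\pi_{13}(\SO)=0$ by Bott periodicity.
\item With their left-invariant framings, $\Sp(1)$ represents a generator $\nu$ of $\pi_3^s\cong\Z/24$, and $\Sp(2)$ represents a generator $\beta_1$ of the $3$-primary part of $\pi_{10}^s\cong\Z/6$. See \cite{Sm,Wo}, or items (i) and (iv) in \cite[\S1]{Mi}.
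\item If $\alpha_1$ is the $3$-primary component of $\nu$, then $\alpha_1\beta_1$ generates $\pi_{13}^s\cong\Z/3$. See \cite{Toda} or \cite[Theorem~1.1.14]{Ra}.
\end{enumerate}
Hence the left-invariant framing gives
\begin{equation}\label{eq:K-class}
[\Sp(1)\times\Sp(2)]=\pm\nu\beta_1=\pm\alpha_1\beta_1\ne0 .
\end{equation}

\subsection{Curvature conventions}
We write $\cK(\xi_1,\xi_2)=R(\xi_1,\xi_2,\xi_2,\xi_1)$, with the sign for which this is the sectional curvature of an orthonormal pair. If $P$ is a regular level set of a function $\psi$ on a Riemannian manifold $Z$, the Gauss equation for vectors tangent to $P$ reads
\begin{equation}\label{eq:gauss}
\cK^P(\xi_1,\xi_2)=\cK^Z(\xi_1,\xi_2)
+\frac{\det\bigl(\Hess\psi(\xi_i,\xi_j)\bigr)}{|\nabla\psi|^2}.
\end{equation}
We need two consequences of O'Neill's equations \cite{ON}. A Riemannian submersion does not decrease the curvature of horizontal planes. If its fibres are totally geodesic, then $\cK(X,U)\ge0$ for $X$ horizontal and $U$ vertical.

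\subsection{Connection metrics}
Let $\pi:E\to B$ be a Euclidean vector bundle with a metric connection over a Riemannian manifold. A tangent vector at $w\in E$ splits as $\xi=X+U$. We identify the horizontal part $X$ with a vector in $TB$ and the vertical part $U$ with a vector in the fibre. The \emph{connection metric} is
\[
|\xi|^2=|X|^2+|U|^2 .
\]
It makes $\pi$ a Riemannian submersion with flat, totally geodesic fibres \cite[Theorem~9.59]{Be}, and $w\mapsto-w$ is an isometry. For a function $z$ on $B$, also regarded as a function on $E$, we have
\begin{equation}\label{eq:hessians}
\Hess^E(|w|^2)(\xi,\xi)=2|U|^2,\qquad
\Hess^Ez(X,X)=\Hess^Bz(X,X).
\end{equation}
Indeed, the gradient of $|w|^2/2$ generates the dilations $w\mapsto e^tw$. These preserve the splitting and the horizontal metric, and they multiply the vertical metric by $e^{2t}$. As a Hessian is half the Lie derivative of the metric along the gradient, the first formula follows. The second holds because horizontal geodesics project to geodesics.

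\section{The equivariant construction}\label{sec:construction}

We first describe a way of regluing a linear $G$-sphere, and then choose the data in dimension $13$.

\subsection{Regluing along an invariant hypersurface}\label{subsec:reglue}
Let $V$ be an orthogonal representation of $G$ of dimension $n\ge2$, and let $S^V=V\cup\{\infty\}$. Let $T\subset V$ be a compact invariant domain with smooth boundary, and put $T'=S^V\setminus\operatorname{int}T$. Suppose that $\theta:\partial T\to G$ is smooth and satisfies
\begin{equation}\label{eq:theta}
\theta(qx)=q\,\theta(x)\,q^{-1}\qquad(q\in G).
\end{equation}
Define a Euclidean vector bundle $E_\theta\to S^V$ by attaching $T'\times\HH$ to $T\times\HH$ through
\[
(x,w)\longmapsto(x,\theta(x)w),\qquad x\in\partial T.
\]
To specify the smooth structure, enlarge both pieces by an invariant bicollar of $\partial T$ and extend $\theta$ constantly along the collar lines. By \eqref{eq:theta}, the actions $q(x,w)=(qx,qw)$ on the two pieces agree on the overlap. The resulting action on $E_\theta$ is free on the unit sphere bundle. Set $\Sigma_\theta=S(E_\theta)/G$.

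\begin{lemma}\label{lem:quotient}
The manifold $\Sigma_\theta$ is a homotopy $n$-sphere. It is obtained from $T'$ and $T$ by attaching $x\in\partial T'$ to $\theta(x)^{-1}x\in\partial T$.
\end{lemma}

\begin{proof}
The map $(x,u)\mapsto u^{-1}x$ identifies $(T'\times S^3)/G$ with $T'$ and $(T\times S^3)/G$ with $T$. The point $(x,1)$ of the first piece is attached to $(x,\theta(x))$ in the second, which gives the stated attaching map.

The fibre $S_\infty$ of $S(E_\theta)\to S^V$ over $\infty$ is a $G$-orbit, so it is also a fibre of $S(E_\theta)\to\Sigma_\theta$. Therefore
\[
\pi_k(\Sigma_\theta)\cong\pi_k(S(E_\theta),S_\infty)\cong\pi_k(S^V)\qquad(k\ge1).
\]
Thus $\Sigma_\theta$ is a closed $(n-1)$-connected $n$-manifold, and hence a homotopy sphere.
\end{proof}

\subsection{The 13-dimensional bundle}
Let $K=\Sp(1)\times\Sp(2)$, and embed $G$ in $K$ by $q\mapsto(1,\operatorname{diag}(1,q))$. Let $G$ act on $K$ by $q\cdot k=kq^{-1}$. From now until the end of Section~\ref{sec:topology}, $V$ is the Lie algebra of $K$ with the adjoint action of $G$, so $n=13$. The left-invariant framing is the map $\ell:TK\to V$, $\ell(k\xi)=\xi$. It is equivariant, since
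\[
k\xi q^{-1}=(kq^{-1})\,\Ad_q\xi .
\]

Taking the first column in $\Sp(2)$ identifies $K/G$ with $S^3\times S^7$. Put $M=S^3\times D^7$, and let $G$ act on $G\times M$ by left multiplication on the first factor. The bundle $\Sp(2)\to S^7$ has a section over each hemisphere. These sections give $K=K_0\cup K_1$ and equivariant diffeomorphisms $j_0:G\times M\to K_0$ and $j_1:G\times M\to K_1$ with
\begin{equation}\label{eq:clutch}
j_0(g,x)=j_1(g\tau(x),x)\qquad(x\in\partial M)
\end{equation}
for some smooth $\tau:\partial M\to G$.

The next lemma places a copy of $K_0$ in $V$ compatibly with the framings. We regard the differential of a map to $V$ as a $V$-valued one-form.

\begin{lemma}\label{lem:embedding}
There is an equivariant embedding $\iota:G\times M\to V$ such that the trivialisations $d\iota$ and $\ell\circ dj_0$ of $T(G\times M)$ are homotopic.
\end{lemma}

\begin{proof}
The matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in\mathfrak{sp}(2)$ has trivial stabiliser in $G$. Its orbit in $V$ therefore has an invariant neighbourhood $G\times\R^{10}$. Since $M$ embeds in $\R^{10}$, there is an equivariant embedding $\iota_0:G\times M\to V$.

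Over the core $\{1\}\times S^3\times\{0\}$, trivialise the tangent bundle of $G\times M$ as $(T_1G\oplus TS^3)\oplus\R^7\cong\R^6\oplus\R^7$. There $(d\iota_0)^{-1}\circ\ell\circ dj_0$ is a map $S^3\to\GL(13,\R)$. The inclusion $\Oo(7)\to\GL(13,\R)$ is $6$-connected, so this map is homotopic to $1\oplus\gamma$ for a smooth $\gamma:S^3\to\Oo(7)$. Put
\[
\iota(g,s,y)=\iota_0(g,s,\gamma(s)y),\qquad (s,y)\in S^3\times D^7.
\]
Over the core, $d\iota=d\iota_0\circ(1\oplus\gamma)$ is homotopic to $\ell\circ dj_0$. The two trivialisations are then homotopic over $\{1\}\times M$, which deformation retracts to the core. Both are equivariant, so translating this homotopy by $G$ gives a homotopy over all of $G\times M$.
\end{proof}

We apply Section~\ref{subsec:reglue} to
\[
T=\iota(G\times M),\qquad \theta(\iota(g,x))=g\,\tau(x)^{-1}g^{-1}\quad(x\in\partial M).
\]
Condition \eqref{eq:theta} is immediate. Define $E=E_\theta$ and $\Sigma^{13}=\Sigma_\theta$.

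\section{The diffeomorphism type}\label{sec:topology}

\begin{proof}[Proof of Theorem B]
The attaching map of Lemma~\ref{lem:quotient} sends $\iota(g,x)$ to $\iota(g\tau(x),x)$. Identify the piece $T$ with $K_1$ by $j_1\iota^{-1}$. By \eqref{eq:clutch},
\begin{equation}\label{eq:sum}
\Sigma^{13}\cong T'\cup K_1,\qquad\text{attached by }\ j_0\iota^{-1}:\partial T'\to\partial K_1 .
\end{equation}
Let $D^{14}$ be the ball bounded by $S^V$, and form
\[
W=(K\times[0,1])\cup D^{14}
\]
by identifying $K_0\times\{1\}$ with $T\subset\partial D^{14}$ through $\iota j_0^{-1}$ and rounding corners. By \eqref{eq:sum}, the boundary of $W$ is the disjoint union of $K\times\{0\}$ and $\Sigma^{13}$.

Frame $K\times[0,1]$ by $\ell$ and $\partial_t$. Since $V$ is contractible, $D^{14}$ has a framing which along $T$ consists of the constant framing of $V$ and the inward normal. By Lemma~\ref{lem:embedding}, these two framings are homotopic over the identified region. After a homotopy they agree there, and so they define a framing of $W$. Together with \eqref{eq:K-class}, this shows that $\Sigma^{13}$ has a stable framing of class $\pm\alpha_1\beta_1\ne0$.

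Because $\pi_{13}(\SO)=0$, every stable framing of the standard sphere $S^{13}$ extends over the ball. Hence $\Sigma^{13}$ is not diffeomorphic to $S^{13}$.
\end{proof}

\section{The positively curved metric}\label{sec:geometry}

We return to the general setting of Section~\ref{subsec:reglue} and write $E=E_\theta$.

\begin{theorem}\label{thm:metric}
For all $V$, $T$ and $\theta$ as in Section~\ref{subsec:reglue}, the manifold $\Sigma_\theta$ has a smooth metric of strictly positive sectional curvature.
\end{theorem}

The metric depends on three positive parameters, which will be chosen in the order $A$, $\delta$, $\eps$.

\subsection{A convex base}
Fix a smooth, convex, nonconstant function $h:\R\to\R$ with $h=0$ on $(-\infty,1]$ and $h'\le1$. For $\delta>0$ put
\[
f(z)=1-e^{-z}-\delta h(z),\qquad
B=\{(v,z)\in V\times\R:\ |v|^2=f(z)\}.
\]
Then $\{f\ge0\}=[0,L]$ for some $L=L(\delta)>1$, and on $B$ we have
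\begin{equation}\label{eq:f}
|v|<1,\qquad f'>-\delta,\qquad -f''\ge e^{-L}.
\end{equation}
The function $F=|v|^2-f(z)$ has positive definite Hessian
\[
b=2|dv|^2-f''(z)\,dz^2
\]
and is negative at $(0,1)$. Its zero set $B$ is therefore a smooth compact convex hypersurface enclosing that point. Give $B$ the induced metric, and write $N=|\nabla F|$. Then
\begin{equation}\label{eq:base}
\cK^B(X_1,X_2)=\frac{\det\bigl(b(X_i,X_j)\bigr)}{N^2},\qquad
\Hess^Bz=\frac{f'(z)}{N^2}\,b .
\end{equation}
The first formula is \eqref{eq:gauss}. The second holds because a geodesic $c$ of $B$ has acceleration $-b(c',c')\nabla F/N^2$, and $\partial_zF=-f'$.

Radial projection from $(0,1)$ identifies $B$ equivariantly with the unit sphere of $V\times\R$. It takes
\[
B_-=B\cap\{z\le1\}\qquad\text{and}\qquad B_+=B\cap\{z\ge1\}
\]
to the lower and upper hemispheres. Neither $B_-$ nor its projection depends on $\delta$. Identify the unit sphere with $S^V$ by stereographic projection from the north pole, scaled so that $T$ and the bicollar of $\partial T$ lie in the open lower hemisphere.

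\subsection{The level set}
Combine the product connections on the two pieces of $E$ by an invariant partition of unity, fixed once and for all on $S^V$. This gives an invariant metric connection. Equip $E\to B$ with the connection metric. Then $G$ acts by isometries, and
\begin{itemize}
\item over $B_-$, the metric on $E$ and the function $z$ do not depend on $\delta$;
\item over $B_+$, the space $E$ is the Riemannian product $B_+\times\HH$, with the diagonal action.
\end{itemize}

Define
\[
\psi=|w|^2+A\eps^4z,\qquad P=\{\psi=\eps^2\}\subset E .
\]
We have $0\le z\le L$ and $|\nabla\psi|^2=4|w|^2+A^2\eps^8|\nabla z|^2$, with $|\nabla z|\le1$. So for fixed $A$ and $\delta$, and all small $\eps$,
\begin{equation}\label{eq:size}
\tfrac12\eps^2\le|w|^2\le\eps^2,\qquad 4|w|^2\le|\nabla\psi|^2\le5\eps^2\qquad\text{on }P.
\end{equation}
Thus $P$ is a smooth invariant hypersurface, and $w\mapsto w/|w|$ is an equivariant diffeomorphism $P\to S(E)$. The induced metric on $P$ descends to a smooth metric on $P/G\cong\Sigma_\theta$. It remains to estimate the curvature of $P$.

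\subsection{Planes over the southern part}
Here $\psi$ is convex, and the Gauss term dominates the negative part of the ambient curvature.

\begin{lemma}\label{lem:south}
There is $A>0$, independent of $\delta$, such that for all sufficiently small $\eps$ every two-plane tangent to $P$ over $B_-$ has positive curvature in $P$.
\end{lemma}

\begin{proof}
The positive constants $\kappa$, $C'$ and $C$ below depend only on the compact unit disk bundle of $E$ over $B_-$. In particular they are independent of $A$, $\delta$ and $\eps$. On $B_-$ we have $f'=e^{-z}>0$. By \eqref{eq:base} we can therefore choose $\kappa$ so that both the sectional curvatures of $B_-$ and the eigenvalues of $\Hess^Bz$ on $B_-$ are at least $2\kappa$.

Given a plane tangent to $P$ at $w$, choose an orthonormal basis $\xi_i=X_i+U_i$, $i=1,2$, which diagonalises the quadratic form $|U|^2$. Then $U_1\perp U_2$, and consequently $X_1\perp X_2$. Define $a_0,a_1,a_2\ge0$ by
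\[
a_0=|X_1||X_2|,\qquad a_1^2=|X_1|^2|U_2|^2+|X_2|^2|U_1|^2,\qquad a_2=|U_1||U_2| .
\]
Note that $a_0^2+a_1^2+a_2^2=|\xi_1|^2|\xi_2|^2=1$.

\emph{The ambient term.} Expand $R^E(\xi_1,\xi_2,\xi_2,\xi_1)$ into sixteen terms, and sort them by the number of vertical entries.
\begin{itemize}
\item \emph{None.} The zero section is the fixed set of the isometry $w\mapsto-w$, so it is totally geodesic. Along it, $\cK^E(X_1,X_2)\ge2\kappa a_0^2$. By continuity this term is at least $\kappa a_0^2$ when $|w|$ is small.
\item \emph{One.} Along the zero section the same isometry fixes horizontal vectors and reverses vertical ones. Components of $R^E$ with one vertical entry therefore vanish there, and so they are $O(|w|)$. Each of these four terms is bounded in absolute value by a constant times $|w|a_0a_1$.
\item \emph{Two.} The terms $\cK^E(X_1,U_2)$ and $\cK^E(U_1,X_2)$ are nonnegative, since the fibres are totally geodesic. The other four contain each of $X_1,X_2,U_1,U_2$ exactly once. They are bounded in absolute value by a constant times $a_0a_2$.
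\item \emph{Three or four.} These five terms vanish, since the fibres are flat and totally geodesic.
\end{itemize}
As $|w|\le\eps$, for small $\eps$ we obtain
\begin{equation}\label{eq:ambient}
\cK^E(\xi_1,\xi_2)\ge\kappa a_0^2-C\eps a_0a_1-Ca_0a_2 .
\end{equation}

\emph{The Gauss term.} By \eqref{eq:hessians} and compactness, after enlarging $C$, every $\xi=X+U$ satisfies
\[
\Hess^Ez(\xi,\xi)\ge2\kappa|X|^2-C'|X||U|-C'|U|^2\ge\kappa|X|^2-C|U|^2 .
\]
If $CA\eps^4\le1$, then \eqref{eq:hessians} gives
\[
\Hess\psi(\xi,\xi)\ge|U|^2+\kappa A\eps^4|X|^2 .
\]
The form on the right is diagonal in the basis $\xi_1,\xi_2$, and the determinant is monotone on positive semidefinite forms. Hence
\begin{equation}\label{eq:det}
\det\bigl(\Hess\psi(\xi_i,\xi_j)\bigr)\ge
\prod_{i=1}^2\bigl(|U_i|^2+\kappa A\eps^4|X_i|^2\bigr)\ge a_2^2+\kappa A\eps^4a_1^2 .
\end{equation}

Insert \eqref{eq:size}, \eqref{eq:ambient} and \eqref{eq:det} into \eqref{eq:gauss}. Applying $Cxy\le\frac\kappa4x^2+\frac{C^2}\kappa y^2$ to the two negative terms, we find
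\[
\cK^P(\xi_1,\xi_2)\ge\frac\kappa2\,a_0^2
+\Bigl(\frac{\kappa A}5-\frac{C^2}\kappa\Bigr)\eps^2a_1^2
+\Bigl(\frac1{5\eps^2}-\frac{C^2}\kappa\Bigr)a_2^2 .
\]
Take $A=10C^2/\kappa^2$. All three coefficients are then positive for small $\eps$.
\end{proof}

\subsection{Planes over the northern part}
Here $\Hess^Bz$ changes sign, but \eqref{eq:f} and \eqref{eq:base} bound its negative part by a multiple of $\delta$. Let $p_1,p_2,p_3$ be an orthonormal basis of $\im\HH$, the Lie algebra of $G$. Choose $\lambda\ge1$, depending only on the representation, such that $\sum_k|p_kv|^2\le\lambda|v|^2$ for all $v\in V$.

\begin{lemma}\label{lem:north}
Suppose that $4A\lambda\delta<1$. For all sufficiently small $\eps$, every two-plane tangent to $P$ over $B_+$ and orthogonal to the $G$-orbit has positive curvature in $P$.
\end{lemma}

\begin{proof}
Let $\xi=X+U$ lie in such a plane at $(v,z,w)\in B_+\times\HH$. The orbit is spanned by the vectors $(p_kv,0,p_kw)$. Orthogonality to the orbit and tangency to $P$ say that
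\[
\langle U,p_kw\rangle=-\langle dv(X),p_kv\rangle,\qquad
\langle U,w\rangle=-\tfrac12A\eps^4\,dz(X).
\]
The vectors $w,p_1w,p_2w,p_3w$ form an orthogonal basis of $\HH$, and each has length $|w|$. If $A^2\eps^8\le e^{-L}$, it follows from \eqref{eq:f} that
\begin{equation}\label{eq:graph}
|w|^2|U|^2\le\lambda|dv(X)|^2+\tfrac14A^2\eps^8\,dz(X)^2\le\lambda\,b(X,X).
\end{equation}
In particular $\xi\mapsto b(X,X)$ is positive definite on the plane. We may therefore choose a basis $\xi_i=X_i+U_i$ of the plane in which the matrix $\bigl(b(X_i,X_j)\bigr)$ is the identity and $U_1\perp U_2$.

The ambient metric is a product, so \eqref{eq:base} gives $\cK^E(\xi_1,\xi_2)=N^{-2}$. It also shows that the matrix $\bigl(\Hess\psi(\xi_i,\xi_j)\bigr)$ is diagonal, with entries
\[
2|U_i|^2+s,\qquad s=\frac{A\eps^4f'}{N^2}\ge-\frac{A\eps^4\delta}{N^2}.
\]
By \eqref{eq:graph} we have $|U_i|^2\le\lambda/|w|^2$. The determinant of this matrix is thus at least
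\[
2s\bigl(|U_1|^2+|U_2|^2\bigr)\ge-\frac{4A\lambda\delta\,\eps^4}{N^2|w|^2}.
\]
Now \eqref{eq:gauss} and \eqref{eq:size} yield
\[
\cK^P(\xi_1,\xi_2)\ge\frac1{N^2}\Bigl(1-\frac{A\lambda\delta\,\eps^4}{|w|^4}\Bigr)
\ge\frac{1-4A\lambda\delta}{N^2}>0. \qedhere
\]
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Take $A$ from Lemma~\ref{lem:south}, which does not depend on $\delta$. Put $\delta=1/(8A\lambda)$. Then choose $\eps$ small enough for \eqref{eq:size} and for Lemmas~\ref{lem:south} and~\ref{lem:north}. Every two-plane in $P$ orthogonal to the $G$-orbits now has positive curvature. By O'Neill's formula, $P/G\cong\Sigma_\theta$ has positive sectional curvature.
\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Lemma~\ref{lem:quotient} and Theorem~\ref{thm:metric} to the data $V$, $T$, $\theta$ chosen at the end of Section~\ref{sec:construction}.
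\end{proof}

\begin{remark}
When $T$ is a ball, the manifolds $\Sigma_\theta$ are the star spheres of \cite{GG2}. Theorem~\ref{thm:metric} can therefore replace the two-disk construction wherever that construction is used to put positive sectional curvature on a star sphere. This includes dimensions $7$, $8$ and $10$ in \cite{HLY,GG} and the infinite family in \cite{GG2}.
\end{remark}

\end{document}
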